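\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm I_d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The transportation CLT for bounded vectors:\\ a short proof via resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
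Eldan, Mikulincer and Zhai proved that a normalized sum of $n$ i.i.d.\ centered random vectors in $\RR^d$, each of norm at most $\beta$, lies within $\beta\sqrt{d(32+2\log_2 n)/n}$ of a Gaussian in quadratic Wasserstein distance. We give a short elementary proof, which yields the smaller bound $\beta\sqrt{(2+d\ln n)/n}$ and allows the summands to have different laws. Their Skorokhod embedding is replaced by repeated resampling, that is, by the Wright--Fisher chain. A step of this chain is an average of as many independent terms as we like, so the classical central limit theorem, with no rate, is enough to analyze it. The proof uses no stochastic calculus, stopping times or Stein's method.
\end{abstract}

\section{Introduction}

Consider independent centered random vectors $X^{(1)},\dots,X^{(n)}$ in $\RR^d$ and their normalized sum $S_n=\frac{1}{\sqrt n}\sum_{i=1}^n X^{(i)}$. The central limit theorem (CLT) suggests approximating $S_n$ by a Gaussian. When $d$ is large, such an approximation is useful only if one knows how its error depends on both $n$ and $d$. We measure the error in the quadratic transportation, or Wasserstein, distance
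$$\WW_2(Y,Z)=\inf\sqrt{\EE\norm{Y'-Z'}^2},$$
where $(Y',Z')$ ranges over the couplings of $Y$ and $Z$.

Suppose that the summands are i.i.d.\ with $\norm{X^{(i)}}\le\beta$, and let $G$ be the centered Gaussian with the same covariance. Eldan, Mikulincer and Zhai \cite[Theorem 1]{EMZ} proved that, whatever this covariance is,
\begin{equation}\label{eq:emz}
\WW_2(S_n,G)\le\frac{\beta\sqrt d\,\sqrt{32+2\log_2 n}}{\sqrt n}.
\end{equation}
The purpose of this note is to give a simple proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $X^{(1)},\dots,X^{(n)}$ be independent random vectors in $\RR^d$ with $\EE[X^{(i)}]=0$ and $\norm{X^{(i)}}\le\beta$ almost surely, for some $\beta>0$. Put $\Sigma=\Cov(S_n)$, which may be singular, and let $G\sim\NN(0,\Sigma)$. Then
$$\WW_2(S_n,G)\le\frac{\beta\sqrt{2+d\ln n}}{\sqrt n}.$$
\end{theorem}

Since $2+d\ln n\le d(32+2\log_2 n)$, Theorem \ref{thm:main} contains \eqref{eq:emz} for all $n,d\ge1$.

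\subsection{An informal description of the proof}

Here is a slow way to sample from a measure $\mu$ on the unit ball. Draw $N$ independent points from $\mu$, replace $\mu$ by their empirical measure, and repeat. After $m$ rounds, draw a single point from the current measure. This point has law $\mu$, and the means of the successive measures form a martingale leading to it. We do this independently for each of the $n$ summands and add the $n$ martingales.

Given the past, the increment of the sum in one round is an average of $N$ i.i.d.\ vectors. We are free to let $N\to\infty$ while $n$ and $d$ stay fixed, so this increment is as close to Gaussian as we wish. Its covariance is random, but it is a sum of $n$ independent matrices, and replacing it by its expectation costs at most $d/N$ in squared distance. These costs add up over the rounds. Meanwhile, each round multiplies the expected remaining variance by $1-\frac1N$. After $N\ln n$ rounds we have paid $d\ln n$, and the remaining variance has dropped from at most $n$ to at most $1$. The final draw then costs at most $2$.

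\subsection{Related work}

Zhai \cite{Zhai} obtained a bound of order $\beta\sqrt{d/n}\,\log n$ by combining a Lindeberg replacement with Talagrand's transportation inequality. He also showed that the order $\beta\sqrt{d/n}$ cannot be improved.

The closest work to ours is \cite{EMZ}. From it we take the idea of running one martingale for each summand in parallel, and of comparing the square root of their total covariance with the square root of its mean. The martingale used there comes from Eldan's Skorokhod embedding \cite{EldanSkorokhod}. One has to solve a measure-valued stochastic differential equation, restart it whenever the covariance loses rank, show that it terminates, and prove an exponential tail bound for the terminal time. Here all of this is replaced by the formula for the bias of a sample covariance. The paper \cite{EMZ} also treats log-concave summands and relative entropy, which we do not consider.

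The logarithm in \eqref{eq:emz} is now known to be unnecessary, and our argument does not remove it. Bonis \cite{Bonis} removed it for $\Sigma=\Id$ by Stein's method. For general $\Sigma$, Fang, Su, Wang and Wang \cite{FSWW} recently proved the bound $4\beta\sqrt{d/n}$, and Ruan \cite{Ruan} gave a coordinate-wise refinement. These two proofs start from the F\"ollmer process or from stochastic localization. They then use a truncated exchangeable pair to expand a score function in Hermite polynomials, and estimate the resulting series of tensors.

The ingredients of our proof are classical. Lemma \ref{lem:martingale} is a step-by-step coupling of the kind studied by R\"uschendorf \cite{Ruschendorf}. The resampling chain is the Wright--Fisher model of population genetics, where the factor $1-\frac1N$ describes the loss of heterozygosity (see \cite{Ewens}). The expected covariance decays in the same way, as $e^{-t}$, in Eldan's original stochastic localization \cite{EldanThin}. We are not aware of an earlier use of resampling to derive a rate in the CLT from the qualitative theorem.

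\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm, and $x^{\otimes2}=xx^T$. The order $\preceq$ and the square root $\sqrt A$ are the usual ones for positive semi-definite matrices. The arguments of $\WW_2$ may be random vectors or laws, and $\xi|\FF$ denotes the conditional law of $\xi$ given $\FF$.

We use the following textbook facts about laws on $\RR^d$ with finite second moment \cite[Chapters 4 and 6]{Villani}. The distance $\WW_2$ is a metric, the infimum defining it is attained, and weak convergence together with convergence of $\EE\norm{\cdot}^2$ implies convergence in $\WW_2$. Also, applying $\sqrt A$ and $\sqrt B$ to the same standard Gaussian vector gives
\begin{equation}\label{eq:gauss}
\WW_2\big(\NN(0,A),\NN(0,B)\big)\le\big\lVert\sqrt A-\sqrt B\big\rVert_{HS}.
\end{equation}

\section{Obtaining Gaussian couplings from resampling}

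We first prove three short lemmas on Gaussian approximation, and then define the chain to which they will be applied.

\subsection{A bound for martingales}

A martingale can be coupled with a Gaussian one increment at a time, and the squared errors add.

\begin{lemma}\label{lem:martingale}
Let $\FF_0\subset\dots\subset\FF_{m+1}$ be a filtration of a finite probability space. For $0\le k\le m$, let $\xi_k$ be an $\FF_{k+1}$-measurable random vector with $\EE[\xi_k|\FF_k]=0$, and let $C_k\succeq0$ be a deterministic matrix. Then
$$\WW_2^2\Big(\sum_{k=0}^m\xi_k,\ \NN\Big(0,\sum_{k=0}^mC_k\Big)\Big)\le\sum_{k=0}^m\EE\Big[\WW_2^2\big(\xi_k|\FF_k,\ \NN(0,C_k)\big)\Big].$$
\end{lemma}

\begin{proof}
On each atom of $\FF_k$, fix an optimal coupling of $\xi_k|\FF_k$ and $\NN(0,C_k)$. Sample $G_k$ from the law of its second coordinate, given that the first equals $\xi_k$. For this use an auxiliary random variable $\omega_k$, where $\omega_0,\dots,\omega_m$ are independent of each other and of $\FF_{m+1}$.

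Let $\GG_k=\sigma(\FF_k,\omega_0,\dots,\omega_{k-1})$. The pairs $(\xi_l,G_l)$ with $l<k$ are $\GG_k$-measurable, and the law of $(\xi_k,G_k)$ given $\GG_k$ is the chosen coupling. Its second marginal is always $\NN(0,C_k)$, so the $G_k$ are independent and $\sum_kG_k\sim\NN(0,\sum_kC_k)$. Both of its marginals are centered, so $\EE[\xi_k-G_k|\GG_k]=0$. The differences $\xi_k-G_k$ are therefore orthogonal, and
$$\EE\Big\lVert\sum_k\xi_k-\sum_kG_k\Big\rVert^2=\sum_k\EE\norm{\xi_k-G_k}^2=\sum_k\EE\Big[\WW_2^2\big(\xi_k|\FF_k,\ \NN(0,C_k)\big)\Big].$$
\end{proof}

\subsection{Two bounds for a single increment}

Each increment will first be replaced by a Gaussian with the same conditional covariance. For this we need the classical CLT, which holds uniformly over bounded laws by compactness.

\begin{lemma}\label{lem:clt}
Fix $d$ and $R>0$, and set
$$\varepsilon_N=\sup\ \WW_2\Big(\frac1{\sqrt N}\sum_{j=1}^NV_j,\ \NN\big(0,\Cov(V_1)\big)\Big),$$
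where the supremum is over i.i.d.\ centered vectors $V_1,\dots,V_N$ in $\RR^d$ with $\norm{V_j}\le R$. Then $\varepsilon_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $N\to\infty$, we can choose laws for which the distance stays above some $\delta>0$. Their covariances $Q_N$ are bounded, so we may assume that $Q_N\to Q$. By Taylor's formula, the characteristic function of the normalized sum at $\theta\in\RR^d$ is
$$\Big(1-\frac{\inner{\theta}{Q_N\theta}}{2N}+O\big(R^3\norm{\theta}^3N^{-3/2}\big)\Big)^N\longrightarrow e^{-\inner{\theta}{Q\theta}/2}.$$
Hence the normalized sums converge weakly to $\NN(0,Q)$, as do the laws $\NN(0,Q_N)$. In both cases the second moment is $\Tr(Q_N)$, which tends to $\Tr(Q)$. So both sequences converge to $\NN(0,Q)$ in $\WW_2$, a contradiction.
\end{proof}

The conditional covariance will then be replaced by its expectation. By \eqref{eq:gauss}, the next lemma bounds the cost of doing so.

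\begin{lemma}\label{lem:root}
Let $U=\sum_{i=1}^nA^{(i)}$, where the $A^{(i)}$ are independent random symmetric matrices with $0\preceq A^{(i)}\preceq\Id$. Then
$$\EE\big\lVert\sqrt U-\sqrt{\EE[U]}\big\rVert_{HS}^2\le d.$$
\end{lemma}

\begin{proof}
Let $v$ be a unit eigenvector of $\EE[U]$ with eigenvalue $\lambda$, so that $\sqrt{\EE[U]}\,v=\sqrt\lambda\,v$. It suffices to show that $\EE\lVert\sqrt U v-\sqrt\lambda\,v\rVert^2\le1$, and to sum over an orthonormal basis of such vectors.

If $\lambda=0$, this expectation is $\inner{v}{\EE[U]v}=0$. If $\lambda>0$, then $(\sqrt x-\sqrt\lambda)^2\le(x-\lambda)^2/\lambda$ for all $x\ge0$. Expanding $v$ in an eigenbasis of $U$, we get
$$\big\lVert\sqrt Uv-\sqrt\lambda\,v\big\rVert^2\le\frac1\lambda\norm{Uv-\lambda v}^2.$$
The vector $Uv$ has mean $\lambda v$ and is the sum of the independent vectors $A^{(i)}v$. Since $(A^{(i)})^2\preceq A^{(i)}$,
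$$\EE\norm{Uv-\lambda v}^2\le\sum_{i=1}^n\EE\big\lVert A^{(i)}v\big\rVert^2\le\sum_{i=1}^n\EE\inner{v}{A^{(i)}v}=\lambda.$$
\end{proof}

\begin{remark}
Without the assumption $A^{(i)}\preceq\Id$, the same proof gives the bound $\sum_i\Tr\big(\EE[(A^{(i)})^2]\,\EE[U]^\dagger\big)$, where $\dagger$ denotes the pseudo-inverse. This estimate is due to \cite[Section 2.1]{EMZ}, where it is derived by a computation with commutators. It is the matrix inequality behind the bound proved there for a general martingale embedding.
\end{remark}

\subsection{The resampling construction and its properties}\label{sec:construction}

Let $\mu$ be a finitely supported probability measure on the closed unit ball of $\RR^d$, and let $N\ge2$. Set $\mu_0=\mu$. In round $k\ge0$, given all earlier rounds, draw independent points $Y_{k,1},\dots,Y_{k,N}$ from $\mu_k$ and put
$$\mu_{k+1}=\frac1N\sum_{j=1}^N\delta_{Y_{k,j}}.$$
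Write $a_k$ for the mean of $\mu_k$ and $A_k$ for its covariance matrix.

\begin{proposition}\label{prop:chain}
For every $k\ge0$, the point $Y_{k,1}$ has law $\mu$, and
$$0\preceq A_k\preceq\Id,\qquad\EE[A_k]=\Big(1-\frac1N\Big)^kA_0.$$
\end{proposition}

\begin{proof}
Since $\EE[\mu_{k+1}|\mu_k]=\mu_k$, the law of $Y_{k,1}$ is $\EE[\mu_k]=\mu$. The measure $\mu_k$ is supported in the unit ball, which gives $A_k\preceq\Id$. Finally,
$$A_{k+1}=\frac1N\sum_{j=1}^N(Y_{k,j}-a_k)^{\otimes2}-\Big(\frac1N\sum_{j=1}^N(Y_{k,j}-a_k)\Big)^{\otimes2},$$
so $\EE[A_{k+1}|\mu_k]=A_k-\frac1NA_k$.
\end{proof}

\section{The rate for bounded vectors: proof of Theorem \ref{thm:main}}

By scaling, we may assume that $\beta=1$. We may also assume that each $X^{(i)}$ takes finitely many values. Indeed, partition the unit ball into finitely many Borel cells of diameter at most $\delta$, and replace $X^{(i)}$ by its conditional expectation given the cell containing it. This preserves the hypotheses and moves $X^{(i)}$ by at most $\delta$. As $\delta\to0$, the new sum converges to $S_n$ in $L^2$, and by \eqref{eq:gauss} the new Gaussian converges to $G$ in $\WW_2$.

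\paragraph{The martingale.}
Fix $N\ge2$, and put $q=1-\frac1N$ and $m=\lceil N\ln n\rceil$. Independently for each $i$, run rounds $0,\dots,m$ of the construction of Section \ref{sec:construction}, starting from the law of $X^{(i)}$. We mark the resulting objects by a superscript $(i)$, and let $\FF_k$ be generated by all points drawn before round $k$. Define
$$V_{k,j}=\sum_{i=1}^n\big(Y^{(i)}_{k,j}-a^{(i)}_k\big),\qquad U_k=\sum_{i=1}^nA^{(i)}_k.$$
Given $\FF_k$, the vectors $V_{k,1},\dots,V_{k,N}$ are i.i.d.\ and centered, with covariance $U_k$ and norm at most $2n$. By Proposition \ref{prop:chain}, $U_k$ satisfies the hypothesis of Lemma \ref{lem:root}, and $\EE[U_k]=nq^k\Sigma$.

We will apply Lemma \ref{lem:martingale} with
\begin{align*}
\xi_k&=\frac1N\sum_{j=1}^NV_{k,j}=\sum_{i=1}^n\big(a^{(i)}_{k+1}-a^{(i)}_k\big), & C_k&=\frac1N\EE[U_k]\qquad(0\le k<m),\\
\xi_m&=V_{m,1}=\sum_{i=1}^n\big(Y^{(i)}_{m,1}-a^{(i)}_m\big), & C_m&=\EE[U_m].
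\end{align*}
Since $a_0^{(i)}=0$, the sum $\sum_k\xi_k$ telescopes to $\sum_iY^{(i)}_{m,1}$, which has the law of $\sqrt n\,S_n$ by Proposition \ref{prop:chain}. Also, $\sum_kC_k=n(1-q^m)\Sigma+nq^m\Sigma=n\Sigma$.

\paragraph{The cost of each increment.}
Let $\varepsilon_N$ be as in Lemma \ref{lem:clt}, with $R=2n$. For $k<m$, rescale by $\sqrt N$ and use the triangle inequality through $\NN(0,U_k)$. Together with \eqref{eq:gauss}, this gives
$$\sqrt N\,\WW_2\big(\xi_k|\FF_k,\ \NN(0,C_k)\big)\le\varepsilon_N+\big\lVert\sqrt{U_k}-\sqrt{\EE[U_k]}\big\rVert_{HS}.$$
By Lemma \ref{lem:root} and Minkowski's inequality,
\begin{equation}\label{eq:step}
\EE\Big[\WW_2^2\big(\xi_k|\FF_k,\ \NN(0,C_k)\big)\Big]\le\frac{(\varepsilon_N+\sqrt d)^2}{N}.
\end{equation}
For the last increment we use the independent coupling. Since $\Tr(\Sigma)\le1$ and $q^m\le e^{-m/N}\le\frac1n$,
\begin{equation}\label{eq:last}
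\EE\Big[\WW_2^2\big(\xi_m|\FF_m,\ \NN(0,C_m)\big)\Big]\le\EE[\Tr(U_m)]+\Tr(C_m)=2nq^m\,\Tr(\Sigma)\le2.
\end{equation}

\paragraph{Conclusion.}
Inserting \eqref{eq:step} and \eqref{eq:last} into Lemma \ref{lem:martingale}, we obtain
$$n\,\WW_2^2(S_n,G)\le\frac{\lceil N\ln n\rceil}{N}\big(\varepsilon_N+\sqrt d\big)^2+2.$$
The left side does not depend on $N$. Let $N\to\infty$ with $n$ and $d$ fixed. Then $\varepsilon_N\to0$ by Lemma \ref{lem:clt}, and the right side tends to $d\ln n+2$. \qed

\begin{thebibliography}{99}

\bibitem{Bonis}
T.~Bonis.
Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem.
\emph{Probab. Theory Related Fields}, 178:827--860, 2020.

\bibitem{EldanThin}
R.~Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
\emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{EldanSkorokhod}
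R.~Eldan.
Skorokhod embeddings via stochastic flows on the space of Gaussian measures.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1259--1280, 2016.

\bibitem{EMZ}
R.~Eldan, D.~Mikulincer, and A.~Zhai.
The CLT in high dimensions: quantitative bounds via martingale embedding.
\emph{Ann. Probab.}, 48(5):2494--2524, 2020.

\bibitem{Ewens}
W.~J. Ewens.
\emph{Mathematical Population Genetics I: Theoretical Introduction}.
Springer, second edition, 2004.

\bibitem{FSWW}
X.~Fang, Z.-Y. Su, J.~Wang, and X.~Wang.
Sharp fourth-moment Wasserstein CLT bounds.
arXiv:2610.35354, 2026.

\bibitem{Ruan}
Y.~Ruan.
Simultaneous coordinate-wise Wasserstein central limit theorem in high dimensions.
arXiv:2611.33258, 2026.

\bibitem{Ruschendorf}
L.~R\"uschendorf.
The Wasserstein distance and approximation theorems.
\emph{Z. Wahrsch. Verw. Gebiete}, 70:117--129, 1985.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
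Springer, 2009.

\bibitem{Zhai}
A.~Zhai.
A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate.
\emph{Probab. Theory Related Fields}, 170:821--845, 2018.

\end{thebibliography}

\end{document}
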